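\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Zb}{\overline{\mathbb Z}}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\SL}{\operatorname{SL}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem*{question}{Question}
\newtheorem*{thm*}{Theorem}

\title{Donovan's conjecture for sets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

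\begin{document}

\begin{abstract}
We extend the Brauer--Feit theorem to arbitrary sets of primes $\pi$: the number of irreducible characters in a $\pi$-block of any finite group is bounded in terms of its defect. Together with the recent proof of Donovan's conjecture for a single prime, this establishes the conjecture over every localisation of the algebraic integers at finitely many maximal ideals. We also show that the conjecture fails when all maximal ideals above an odd prime are retained, because principal blocks of fixed defect then have no common number field of definition.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be the localisation of the ring $\Zb$ of algebraic integers at a finite set of maximal ideals, and let $\pi$ be the set of primes which are not invertible in $R$. For a finite group $G$, a central idempotent of $\Qb G$ lies in $RG$ precisely when the corresponding set of characters is a union of $\ell$-blocks for every $\ell\in\pi$. The blocks of $RG$ are therefore described by the following notion (see \cite{Ro,Sa}).

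\begin{defi}
A \emph{$\pi$-block} of $G$ is a minimal non-empty subset $B\subseteq\Irr(G)$ which is a union of $\ell$-blocks for every $\ell\in\pi$. We measure its defect by
\[
\delta(B)=\max_{\chi\in B}\ \bigl(|G|/\chi(1)\bigr)_\pi .
\]
\end{defi}

If $\pi=\{\ell\}$, then $\delta(B)$ is the order of a defect group. In general, bounding $\delta(B)$ is the same as bounding the defect groups of all $\ell$-blocks contained in $B$, for all $\ell\in\pi$.

Donovan's conjecture asserts that $\ell$-blocks of bounded defect fall into finitely many Morita equivalence classes. Kessar \cite{Ke} divided it into two parts: a bound on Cartan invariants, and a bound on fields of definition, which are measured by Morita Frobenius numbers. Eisele and Livesey \cite{EL} proved that the second bound has to depend on the defect, thereby settling a question from \cite{BK}. A proof of the conjecture itself has now appeared in a preprint of OpenAI, in the following integral form.

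\begin{thm}[{\cite[Theorem 1.1]{OAI}}]\label{thm:oneprime}
Let $\ell$ be a prime and $M\geq1$. The blocks of finite groups over the Witt ring $W(\Fb_\ell)$ whose defect groups have order at most $M$ lie in finitely many $W(\Fb_\ell)$-linear Morita equivalence classes.
\end{thm}

This describes the integral group ring $\Zb G$ at one maximal ideal at a time. It leaves open how the different maximal ideals interact.

\begin{question}
Does Donovan's conjecture hold for several maximal ideals of $\Zb$ at once? In particular, do the blocks of bounded defect have a common field of definition?
\end{question}

Our main result (Theorem~\ref{thm:main}) answers both parts positively for any finite set of maximal ideals.

\begin{thm*}
Let $R$ be as above and $M\geq 1$. As $G$ ranges over all finite groups, the blocks of $RG$ with $\delta\leq M$ lie in finitely many $R$-linear Morita equivalence classes.
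\end{thm*}

The obstacle to deducing this from Theorem~\ref{thm:oneprime} is that a $\pi$-block might be a very long chain of small blocks for different primes, each overlapping the next. For one prime, Brauer and Feit \cite{BF} bounded the number of characters in a block by an elementary argument, but that argument gives no control over such chains. For $\pi$-separable groups, Sambale \cite{Sa} proved the sharp bound by the order of a defect group. We are not aware of an earlier bound for arbitrary groups, and most of the paper is devoted to proving one (Theorem~\ref{thm:size}). Its proof uses the classification of finite simple groups, but not Theorem~\ref{thm:oneprime}.

\begin{thm*}
There is a function $f$ such that $|B|\leq f(\delta(B))$ for every set of primes $\pi$ and every $\pi$-block $B$ of a finite group.
\end{thm*}

We make no attempt to find a good function $f$. The converse, a bound on $\delta(B)$ in terms of $|B|$, follows at once from Fan's recent solution of Brauer's Problem 21 \cite{Fa}.

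One difficulty in the proof has no counterpart for a single prime. Suppose that an automorphism $\alpha$ of a group $N$ acts as an inner automorphism on each $\ell$-block in a $\pi$-block $b$. Each of these $\ell$-blocks then matches up the extensions of its characters to $N\rtimes\langle\alpha\rangle$. Following these matchings around a closed chain of blocks multiplies an extension by a linear character, which we call the \emph{holonomy} of the chain. A holonomy of large order would produce a large $\pi$-block without increasing the defect. We exclude this for classical groups using the Chevalley involution, and for exceptional groups using Deligne--Lusztig varieties and Galois theory.

Finally, the main result cannot be extended to infinitely many maximal ideals. Write $\Zb_{(\ell)}=\Z_{(\ell)}\otimes\Zb$. The blocks over this ring are the usual $\ell$-blocks. However, fields of definition are now unbounded even for principal blocks of fixed defect, in contrast to \cite{EL}, where the defect has to grow (Theorem~\ref{thm:fail}).

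\begin{thm*}
Let $\ell$ be an odd prime. The principal blocks of $\Zb_{(\ell)}G$, for finite groups $G$ with $|G|_\ell=\ell^\ell$, lie in infinitely many Morita equivalence classes. There is no number field over which all of these classes have a split form.
\end{thm*}

In \S\ref{sec:setup} we collect the Clifford theory of $\pi$-blocks, and in \S\ref{sec:hol} we define holonomy. After a combinatorial lemma in \S\ref{sec:hooks}, we treat quasi-simple groups in \S\ref{sec:qs} and arbitrary groups in \S\ref{sec:size}. The two results on Morita equivalence are proved in \S\ref{sec:morita}.

\subsection*{Notation}
Characters take values in $\Qb$. We regard blocks as sets of characters, and write $e_X$ for the central idempotent attached to a character or a set of characters $X$. For each $\ell\in\pi$ we fix a valuation ring $\OO_\ell$ of $\Qb$ of residue characteristic $\ell$. It is Henselian with residue field $\Fb_\ell$. We let $\mu\leq\Qb^\times$ be the group of roots of unity of $\pi'$-order. Taking the $\pi'$-part of the residue class defines a homomorphism $[\,\cdot\,]_\ell:\OO_\ell^\times\to\mu$, which sends every root of unity to its $\pi'$-part. Standard facts on $\ell$-blocks can be found in \cite{Na}.

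\section{Setup}\label{sec:setup}

Until the end of \S\ref{sec:size} we consider $\pi$-blocks with $\delta\leq M$, and \emph{bounded} means bounded in terms of $M$ alone. A prime $\ell>M$ contributes only $\ell$-blocks of defect zero to such a $\pi$-block. We may therefore assume that $\pi$ is a non-empty set of primes $\ell\leq M$.

\begin{defi}
For a $\pi$-block $B$, let $\cG(B)$ be the following bipartite graph. Its vertices are the characters $\theta\in B$ and the pairs $(\ell,\beta)$, where $\ell\in\pi$ and $\beta\subseteq B$ is an $\ell$-block. We join $\theta$ to $(\ell,\beta)$ if $\theta\in\beta$.
\end{defi}

This graph is connected, and its edges are indexed by $B\times\pi$. By \cite{BF}, an $\ell$-block with defect group $D$ has at most $|D|^2$ characters. Hence $\cG(B)$ has bounded valency.

\begin{lemma}\label{lem:clifford}
Let $B$ be a $\pi$-block of $G$, and let $N\lhd G$.
\begin{enumerate}
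\item The irreducible characters of $N$ lying below members of $B$ form the union of a single $G$-orbit of $\pi$-blocks. If $b$ is one of these, in which case we say that $B$ \emph{covers} $b$, then
\[
\delta(b)\leq\delta(B)\leq|G:N|\,\delta(b)\quad\text{and}\quad |B|\leq|G:N|\,|b|.
\]
\item The stabiliser of $b$ in $G$ has a $\pi$-block $B'$ with $|B'|=|B|$ and $\delta(B')=\delta(B)$.
\item If $b=\{\theta\}$ is $G$-stable, then the same holds for some central extension of $G/N$ by a cyclic $\pi'$-group.
\item Let $Z\leq Z(G)$ be an $\ell$-group, where $\ell\in\pi$. The members of $B$ which are trivial on $Z$ form a single $\pi$-block $\bar B$ of $G/Z$. We have $\delta(\bar B)\leq\delta(B)/|Z|$ and $|B|\leq\delta(B)^2|\bar B|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $R=\bigcap_{\ell\in\pi}\OO_\ell$.

(1) The sum of the conjugates of $e_b$ is a central idempotent of $RG$, so only one orbit occurs. If an $\ell$-block of $G$ covers an $\ell$-block $\beta$ of $N$, then it has a character above each member of $\beta$. As $\cG(b)$ is connected, every member of $b$ occurs. For the inequalities, note that $\chi(1)/\theta(1)$ is an integer dividing $|G:N|$ whenever $\chi$ lies above $\theta$, and that there are at most $|G:N|$ such $\chi$.

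(2) If $T$ is the stabiliser, then $RGe_B$ is a matrix algebra of degree $|G:T|$ over a block of $RTe_b$.

(3) The character $\theta$ has $\ell$-defect zero for all $\ell\in\pi$, so $RNe_\theta$ is a matrix algebra over $R$. Since $R$ is semilocal, its automorphisms are inner. Hence $RGe_\theta$ is a matrix algebra of degree $\theta(1)$ over a twisted group algebra of $G/N$. As $R^\times$ is divisible, the cocycle may be taken to have finite order. It remains to see that its class has $\pi'$-order.

Let $P/N$ be a Sylow $\ell$-subgroup of $G/N$, where $\ell\in\pi$. The $\ell$-block of $P$ covering $\{\theta\}$ has defect groups of order $|P:N|$, so its characters of height zero extend $\theta$. The $\ell$-part of the class therefore vanishes.

(4) The $\ell$-block idempotents of $G$ are supported on $\ell$-regular elements and map bijectively onto those of $G/Z$. Let $\bar B$ be a $\pi$-block of $G/Z$ contained in $B$, and let $e$ be the sum of $\ell$-block idempotents of $G$ which lifts $e_{\bar B}$. Each $\ell$-regular element of $G/Z$ has a unique $\ell$-regular preimage. Thus $e$ has the same coefficients as $e_{\bar B}$ and lies in $RG$. It follows that $ee_B=e_B$, which proves the first claim. The first inequality is clear. The second holds because every $\ell$-block in $B$ meets $\bar B$.
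\end{proof}

\section{Holonomy}\label{sec:hol}

Let $N$ be a finite group. An automorphism $\alpha$ of $N$ is \emph{inner on} an $\ell$-block $\beta$ if it restricts to an inner automorphism of $\OO_\ell Ne_\beta$. In that case it fixes every character in $\beta$. Consider a closed path
\[
\gamma=\bigl(\theta_0,(\ell_1,\beta_1),\theta_1,\ldots,(\ell_n,\beta_n),\theta_n=\theta_0\bigr)
\]
in the graph of a $\pi$-block of $N$, and let $\alpha$ be inner on every $\beta_i$. Choose units $u_i\in\OO_{\ell_i}Ne_{\beta_i}$ inducing $\alpha$. Also choose units $A_i$ of the matrix algebras $\Qb Ne_{\theta_i}$ which induce $\alpha$ and whose determinants are roots of unity, with $A_n=A_0$. Then
\[
u_ie_{\theta_{i-1}}=c_iA_{i-1}\quad\text{and}\quad u_ie_{\theta_i}=c_i'A_i
\]
for scalars $c_i$ and $c_i'$. Taking determinants shows that these lie in $\OO_{\ell_i}^\times$.

\begin{defi}
The \emph{holonomy} of $\alpha$ along $\gamma$ is $h(\gamma,\alpha)=\prod_{i=1}^n[c_i'/c_i]_{\ell_i}\in\mu$. For a $\pi$-block $b$ of $N$, we let $H(b)$ be the group of automorphisms of $N$ which are inner on all $\ell$-blocks in $b$, for all $\ell\in\pi$.
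\end{defi}

Multiplying $u_i$ by a central unit does not change $[c_i'/c_i]_{\ell_i}$, because the central characters of $\theta_{i-1}$ and $\theta_i$ are congruent. Multiplying $A_i$ by a root of unity changes two adjacent factors by inverse amounts. So $h(\gamma,\alpha)$ is well defined.

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item Holonomy defines a map $H_1(\cG(b),\Z)\times H(b)\to\mu$ which is a homomorphism in each variable. It is trivial on inner automorphisms of $N$ and on elements of $\pi$-order.
\item If $\kappa$ is an automorphism of $N$, then $h(\kappa\gamma,\kappa\alpha\kappa^{-1})=h(\gamma,\alpha)$.
\item If $\kappa$ is an anti-automorphism of $N$, then $h(\kappa\gamma,\kappa\alpha\kappa^{-1})=h(\gamma,\alpha)^{-1}$.
\end{enumerate}
In both cases $\kappa$ acts on characters by $\theta\mapsto\theta\circ\kappa^{-1}$.
\end{lemma}

\begin{proof}
If we make one choice of unit at every vertex, then $h(\gamma,\alpha)$ is a product of contributions of oriented edges. For a product of automorphisms we may use the products of these units. For conjugation by $g\in N$ we may use $g$ at every vertex. Since $\mu$ has no $\pi$-torsion, this gives (1). For (2) use the units $\kappa(u_i)$ and $\kappa(A_i)$, and for (3) use their inverses.
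\end{proof}

The first assertion of the next lemma belongs to the theory of Dade \cite{Da} and K\"ulshammer \cite{Ku90}. We include the argument because the second assertion depends on it.

\begin{lemma}\label{lem:lift}
Let $N\lhd Y$, where $Y/N$ is a $\pi'$-group, and assume that all elements of $Y$ are inner on all blocks $\beta_i$ of $\gamma$. Then every $\ell_i$-block of $Y$ covering $\beta_i$ contains exactly one character above each member of $\beta_i$. Thus $\gamma$ has a unique lift starting at any given $\chi\in\Irr(Y)$ above $\theta_0$. This lift ends at $\chi\eta$, where $\eta$ is the linear character $y\mapsto h(\gamma,y)$ of $Y/N$.
\end{lemma}

\begin{proof}
Let $(\ell,\beta)$ be a vertex of $\gamma$. The units of $\OO_\ell Ye_\beta$ which centralise $N$ and are supported on one coset of $N$ are the elements $yu^{-1}$, where $u\in(\OO_\ell Ne_\beta)^\times$ acts in the same way as $y$. They form a central extension of $Y/N$ by $Z(\OO_\ell Ne_\beta)^\times$. By Hensel's lemma, the latter group is the direct product of $\mu$ and a group which is uniquely divisible by every $\pi'$-number. Hence the units of $\pi'$-order among the $yu^{-1}$ form a group $T_\beta$, which is a central extension of $Y/N$ by $\mu$.

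The $\OO_\ell$-span of $T_\beta$ is a twisted group algebra of an $\ell'$-group, so it is a product of matrix algebras. Moreover, $\OO_\ell Ye_\beta$ is the tensor product of this span with $\OO_\ell Ne_\beta$. So the blocks covering $\beta$ correspond to the irreducible representations of $T_\beta$ on which $\mu$ acts by the natural scalars.

For $\theta\in\beta$, define $T_\theta\subseteq\Qb Ye_\theta$ in the same way. Its representations of the same kind parametrise the characters above $\theta$. Multiplication by $e_\theta$ is an isomorphism $T_\beta\to T_\theta$, and the first assertion follows.

Given $y\in Y$, choose $u_i$ and $A_i$ such that $yu_i^{-1}\in T_{\beta_i}$ and $yA_i^{-1}\in T_{\theta_i}$. Then $A_i$ has finite order and $c_i,c_i'\in\mu$. The isomorphism $T_{\theta_{i-1}}\to T_{\theta_i}$ sends $yA_{i-1}^{-1}$ to $(c_i/c_i')\,yA_i^{-1}$. Transporting a representation of $T_{\theta_0}$ around $\gamma$ therefore multiplies its value at $yA_0^{-1}$ by $h(\gamma,y)$.
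\end{proof}

\begin{lemma}\label{lem:inner}
Let $\beta$ be an $\ell$-block of $N$ of bounded defect, where $\ell\in\pi$. If $\alpha$ is an automorphism of $\pi'$-order stabilising $\beta$, then a bounded power of $\alpha$ is inner on $\beta$.
\end{lemma}

\begin{proof}
After passing to a bounded power, $\alpha$ fixes all characters in $\beta$. Let $\hat\beta$ be an $\ell$-block of $N\rtimes\langle\alpha\rangle$ covering $\beta$. It has the same defect as $\beta$, so $|\hat\beta|$ is bounded. The group $\Irr(\langle\alpha\rangle)$ permutes the blocks covering $\beta$ transitively. The stabiliser $S$ of $\hat\beta$ acts freely on $\hat\beta$, so $|S|$ is bounded.

Put $x=\alpha^{|S|}$, which lies in the kernel of every element of $S$. Then
\[
\sum_{\lambda\in\Irr(\langle\alpha\rangle)/S}\lambda(x)\,e_{\lambda\hat\beta}
\]
is a central unit of $\OO_\ell[N\rtimes\langle\alpha\rangle]e_\beta$ supported on the coset $Nx$. Hence $x$ is inner on $\beta$.
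\end{proof}

\section{Partitions and symbols}\label{sec:hooks}

Let $\Omega$ be one of the groups $\Z$ and $\Z\times\Z/2$. The \emph{height} of an element is its first coordinate. A \emph{diagram} is a subset $X\subset\Omega$ containing all elements of sufficiently negative height and none of sufficiently large height. Elements of $X$ are \emph{beads}, and the other elements of $\Omega$ are \emph{gaps}. Up to translation, diagrams in $\Z$ are partitions, and diagrams in $\Z\times\Z/2$ are Lusztig's symbols. A \emph{hook} consists of a bead $x$ and a gap $y$ of smaller height, and its \emph{length} is $x-y\in\Omega$. For symbols this includes what are usually called cohooks.

Suppose that for each $\ell\in\pi$ we are given $a_\ell\in\Omega$ of height between $1$ and $\ell$. An \emph{$\ell$-hook} is a hook whose length is a multiple of $a_\ell$. The \emph{$\ell$-core} of a diagram is obtained by moving all beads as far down as possible within their cosets of $\Z a_\ell$. Let $\Lambda=\sum_{\ell\in\pi}\Z a_\ell$. Two diagrams are \emph{$\Lambda$-equivalent} if they differ by finitely many moves of beads within cosets of $\Lambda$. In particular, diagrams with the same $\ell$-core for some $\ell\in\pi$ are $\Lambda$-equivalent.

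The following lemma is a variant of the finiteness of simultaneous core partitions \cite{An}.

\begin{lemma}\label{lem:beads}
Let $w$ be bounded. Each $\Lambda$-equivalence class contains only a bounded number of diagrams which have at most $w$ $\ell$-hooks for every $\ell\in\pi$.
\end{lemma}

\begin{proof}
The $a_\ell$ have a common positive multiple of bounded height. Hence there is a bounded $c$ such that every element of $\Lambda$ of height at least $c$ can be written as $\sum_\ell k_\ell a_\ell$ with all $k_\ell>w$.

Suppose that one of our diagrams has a hook of such a length. Walk from its bead to its gap in steps of length $k_\ell a_\ell$. One of these steps leads from a bead $x$ to a gap $y=x-k_\ell a_\ell$. Each point $x-ja_\ell$ with $0<j<k_\ell$ forms an $\ell$-hook with either $x$ or $y$. So there are at least $k_\ell>w$ $\ell$-hooks, a contradiction.

Thus, in every coset of $\Lambda$, the highest bead lies less than $c$ above the lowest gap. Within one equivalence class this leaves a bounded number of configurations on each coset. The number of cosets is also bounded.
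\end{proof}

\section{Quasi-simple groups}\label{sec:qs}

This section is devoted to the proof of the following proposition.

\begin{prop}\label{prop:qs}
Let $L$ be a quasi-simple group whose centre is a $\pi'$-group, and let $b$ be a $\pi$-block of $L$ with $\delta(b)\leq M$.
\begin{enumerate}
\item The number $|b|$ is bounded.
\item The roots of unity $h(\gamma,\alpha)$, for $\gamma\in H_1(\cG(b),\Z)$ and $\alpha\in H(b)$, have bounded order.
\end{enumerate}
\end{prop}

If $|\pi|=1$, then $\cG(b)$ is a star and both claims are clear. We assume $|\pi|\geq2$. By Lemma~\ref{lem:formal}~(1) we may also discard groups $L$ of bounded order.

Suppose that $L/Z(L)$ is alternating of degree $n\geq8$. By Lemma~\ref{lem:clifford}~(1), the symmetric group or its double cover has a character of bounded $\ell$-defect for all $\ell\in\pi$. If this is a character of the symmetric group, then the product of the hook lengths of its partition has bounded $\pi$-part. If it is a spin character, then $2\notin\pi$, and the same holds for the double of its strict partition. Indeed, up to a power of $2$, the hook product of the double is the square of the product of the bar lengths (see \cite[III.8]{Mac}). Lemma~\ref{lem:beads} applies with $a_\ell=\ell$ and $\Lambda=\Z$, and shows that $n$ is bounded.

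By the classification we may now assume that $L=G/Z_0$, where $Z_0\leq Z(G)$ and $G=\bG^F$. Here $\bG$ is a simple, simply connected algebraic group in characteristic $p$, and $F$ is a Steinberg endomorphism. Every $p$-block of $L$ other than that of the Steinberg character has full defect. So if $p\in\pi$, then either $|b|=1$ or $|L|$ is bounded. We assume from now on that $p\notin\pi$.

\subsection{Lusztig series}
Let $\ell\neq p$. By theorems of Brou\'e--Michel and Hiss \cite[Theorem 9.12]{CE04}, the class of $y_{\ell'}$ depends only on the $\ell$-block of a character in the Lusztig series $\cE(G,y)$, and this block meets $\cE(G,y_{\ell'})$. Hence there is a semisimple $\pi'$-element $s\in\bG^{*F}$ such that each member of $b$ lies in a series $\cE(G,y)$ with $y_{\pi'}=s$. Put
\[
b_0=b\cap\cE(G,s).
\]
Characters in $\cE(G,y_{\ell'})$ are trivial on $Z(G)_\ell$, and the central character on $Z(G)_{\ell'}$ is constant on $\ell$-blocks. We can therefore remove the $\ell$-parts of $y$ one at a time without leaving $b$. This shows that
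\begin{equation}\label{eq:near}
\text{every vertex of $\cG(b)$ is at bounded distance from $b_0$.}
\end{equation}

Choose a regular embedding $\bG\subseteq\tilde\bG$ and put $\tilde G=\tilde\bG^F$. In type $A$ we take $\tilde G=\operatorname{GL}_n^\varepsilon(q)$, with $\varepsilon=-1$ in the unitary case.

\begin{lemma}\label{lem:upstairs}
Let $\tilde b$ be a $\pi$-block of $\tilde G$. Up to multiplication by linear characters of $\tilde G/G$ of $\pi$-order, only a bounded number of characters in $\tilde b$ lie above members of $b_0$.
\end{lemma}

\begin{proof}
The members of $\tilde b$ lie in series $\cE(\tilde G,\tilde st)$, where $\tilde s$ is a fixed $\pi'$-element and $t$ runs through $\pi$-elements centralising it. For a character above $b_0$, the element $t$ lies in the kernel of $\tilde\bG^*\to\bG^*$, and so corresponds to a linear character of $\tilde G/G$ of $\pi$-order. Multiplication by such a character preserves $\tilde b$. It thus suffices to bound the set $\Sigma$ of characters in $\tilde b\cap\cE(\tilde G,\tilde s)$ lying above $b_0$. If $\bG$ has rank at most $8$, then all of $\cE(\tilde G,\tilde s)$ has bounded size. So we may assume that $\bG$ is classical of rank at least $9$.

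We recall the labelling of characters (see \cite[Chapter 4]{GM}). Up to isogeny and a central torus, the centraliser of $\tilde s$ is a product of classical groups, indexed by the orbits $\Gamma$ of eigenvalues on the natural module. At most two of the factors are symplectic or orthogonal, and the others are general linear or unitary. A character in $\cE(\tilde G,\tilde s)$ is labelled by one symbol or partition $\lambda_\Gamma$ for each factor. At most four characters have the same labels.

Each factor has a parameter $Q=\pm q^d$. To a hook of length $h\in\Z$ or $(h,i)\in\Z\times\Z/2$ we attach the number $Q^h-1$ or $Q^h-(-1)^i$, respectively. Let $\Pi(\chi)$ be the product of these numbers over all hooks of all labels of $\chi$. By the hook formulas \cite[\S\S4.3, 4.4]{GM}, the integer $|\tilde G|/\chi(1)$ is divisible by $\Pi(\chi)$ in type $A$, and by $|Z(\tilde G)|\,\Pi(\chi)$ in the other types.

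For $\chi\in\Sigma$ and $\ell\in\pi$ we have $(|\tilde G|/\chi(1))_\ell\leq M\,|Z(G)|_\ell\,|Z(\tilde G)|_\ell$. Outside type $A$ this gives $\Pi(\chi)_\ell\leq4M$. In type $A$ it gives $\Pi(\chi)_\ell\leq M(q-\varepsilon)_\ell^2$, and every hook number is divisible by $q-\varepsilon$. In all cases,
\begin{equation}\label{eq:hooks}
\text{at most $2+\log_2M$ hook numbers of $\chi\in\Sigma$ are divisible by $\ell$.}
\end{equation}

If $2\in\pi$, then $q$ is odd and all hook numbers are even. Provided that $\Sigma$ is non-empty, \eqref{eq:hooks} then bounds the number of factors and their ranks, and therefore bounds $|\cE(\tilde G,\tilde s)|$. Assume now that $2\notin\pi$. For a fixed factor and $\ell\in\pi$, the lengths whose hook numbers are divisible by $\ell$ are the multiples of a single element $a_\ell$ of height less than $\ell$. We are thus in the situation of \S\ref{sec:hooks}.

A $\pi$-element $t$ centralising $\tilde s$ acts on the natural module of each factor. Outside type $A$ we use for this the unique lift of odd order of its image in the adjoint group. A character $\chi\in\cE(\tilde G,\tilde st)$ has a label attached to the fixed space of $t$ in the factor $\Gamma$, which we call $\lambda_\Gamma(\chi)$. We need the following part of the classification of blocks of classical groups with connected centre:
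\begin{quote}
\emph{If $\ell\in\pi$ is odd and $\chi,\chi'\in\tilde b$ lie in the same $\ell$-block, then $\lambda_\Gamma(\chi)$ and $\lambda_\Gamma(\chi')$ have the same $\ell$-core for every $\Gamma$.}
\end{quote}
This is due to Fong and Srinivasan \cite{FS82,FS89}, our $\ell$-cores being their $e$-cores and $e$-cocores. For arbitrary $q$ and arbitrary groups with connected centre see \cite[\S3]{CE99} and \cite[\S2]{En}, where the cores appear as unipotent $e$-cuspidal pairs.

Fix $\chi_0\in\Sigma$. Call $\Gamma$ \emph{active} if $\lambda_\Gamma(\chi_0)$ has an $\ell$-hook for some $\ell\in\pi$. By \eqref{eq:hooks} the number of active factors is bounded. If $\Gamma$ is not active, then $\lambda_\Gamma(\chi_0)$ is its own $\ell$-core for all $\ell\in\pi$, and it has the largest possible rank. Induction along paths in $\cG(\tilde b)$ shows that $\lambda_\Gamma(\chi)=\lambda_\Gamma(\chi_0)$ for all $\chi\in\tilde b$. If $\Gamma$ is active, the same induction shows that $\lambda_\Gamma(\chi)$ and $\lambda_\Gamma(\chi_0)$ are represented by $\Lambda$-equivalent diagrams. By \eqref{eq:hooks} and Lemma~\ref{lem:beads}, there are only boundedly many possibilities for $\lambda_\Gamma(\chi)$ when $\chi\in\Sigma$.
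\end{proof}

Let $D$ be the stabiliser of $b$ in the group of outer diagonal automorphisms. Apply Lemma~\ref{lem:upstairs} to a $\pi$-block of $\tilde G$ covering the $\pi$-block of $G$ which contains $b$. Two members of $b$ which are conjugate under $\tilde G$ are conjugate under $D$, so $D$ has a bounded number of orbits on $b_0$. By \eqref{eq:near} and the bound on valencies,
\begin{equation}\label{eq:quotient}
\text{the quotient graph $\cG(b)/D$ has bounded size.}
\end{equation}
Outside type $A$ we have $|D|\leq4$, so Proposition~\ref{prop:qs}~(1) is proved in those cases.

\subsection{Classical centralisers}
Assume that $F$ is a Frobenius endomorphism, and that either $\bG$ is of type $A$, $B$, $C$ or $D$, or $G={}^2E_6(q)$ and $s\neq1$. Then every simple component of $C^\circ_{\bG^*}(s)$ is of classical type.

Let $\iota$ be the Chevalley involution of $\tilde\bG$ for an $F$-stable pinning, and consider the anti-automorphism $\kappa_0(g)=\iota(g)^{-1}$. (The effect of such involutions on characters is studied in general in \cite{AM}.) It commutes with $F$ and with field automorphisms, inverts outer diagonal automorphisms, and descends to $L$.

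Since $\iota$ inverts a maximal torus and acts trivially on its Weyl group, $\kappa_0$ fixes every Deligne--Lusztig character of $\tilde G$. If the centraliser of $y$ has only classical components, then the members of $\cE(\tilde G,y)$ are determined by their multiplicities in Deligne--Lusztig characters. This follows from the Jordan decomposition and \cite[Proposition 6.3]{DM}. Hence $\kappa_0$ fixes every character of $\tilde G$ lying above $b$, and so it maps each member of $b$ to a $\tilde G$-conjugate.

Composing $\kappa_0$ with a diagonal automorphism, we obtain an anti-automorphism $\kappa$ of $L$ such that
\begin{equation}\label{eq:kappa}
\text{$\kappa$ stabilises $b$, inverts $D$, and acts trivially on $\cG(b)/D$.}
\end{equation}
The last statement applies to edges as well as vertices, since edges are indexed by $B\times\pi$ for any $\pi$-block $B$.

\begin{proof}[Proof of Proposition~\ref{prop:qs}~(1) in type $A$]
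The group $D$ is cyclic. Let $S\leq D$ be generated by the stabilisers of all vertices of $\cG(b)$. The stabiliser of a character has bounded index in the stabiliser of any block containing it, and stabilisers are constant on $D$-orbits. By \eqref{eq:quotient}, each vertex stabiliser therefore has bounded index in $S$.

The group $D/S$ acts freely on the connected graph $\cG(b)/S$, so it is the full group of deck transformations of the covering $\cG(b)/S\to\cG(b)/D$. By \eqref{eq:kappa}, $\kappa$ also induces a deck transformation, which must then commute with $D/S$. As it inverts $D/S$, we get $|D/S|\leq2$. So all $D$-orbits have bounded length, and \eqref{eq:quotient} bounds $|b|$.
\end{proof}

\begin{lemma}\label{lem:diagonal}
If $\alpha\in H(b)$ is induced by an element $g\in\tilde G$, then $h(\gamma,\alpha)$ has bounded order for all $\gamma$.
\end{lemma}

\begin{proof}
Only type $A$ needs an argument. We may assume that $g$ is a $\pi'$-element and that $\gamma$ is a closed path based at some $\theta\in b_0$. Let $Y=L\langle g\rangle\lhd\tilde G/Z_0$, let $\chi$ be an extension of $\theta$ to $Y$, and let $\eta$ be as in Lemma~\ref{lem:lift}. All the characters $\chi\eta^j$ lie in one $\pi$-block of $Y$. By Lemma~\ref{lem:clifford}~(1) they lie below characters $\tilde\chi_j$ whose inflations belong to a single $\pi$-block of $\tilde G$.

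The restriction of $\tilde\chi_j$ to $L$ is multiplicity-free, as $\tilde G/G$ is cyclic. Hence only one extension of $\theta$ to $Y$ lies below $\tilde\chi_j$. Linear characters of $\tilde G/G$ of $\pi$-order are trivial on $Y$. Lemma~\ref{lem:upstairs} now bounds the order of $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:qs}~(2) for these groups]
After passing to a bounded power, $\alpha$ is a product of inner, diagonal and field automorphisms. Its conjugates under $\kappa$, and under diagonal automorphisms stabilising $b$, then differ from $\alpha$ by elements of $H(b)$ induced by $\tilde G$. Write $\approx$ for equality in $\mu$ up to a factor of bounded order.

By part (1), the image $\bar D$ of $D$ in the automorphism group of $\cG(b)$ has bounded order. Put $\hat\gamma=\sum_{d\in\bar D}d\gamma$. Lemmas~\ref{lem:formal} and \ref{lem:diagonal} give $h(\hat\gamma,\alpha)\approx h(\gamma,\alpha)^{|\bar D|}$. The coefficients of the cycle $\hat\gamma$ are constant on $D$-orbits of edges, so $\kappa\hat\gamma=\hat\gamma$ by \eqref{eq:kappa}. The same two lemmas now give
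\[
h(\hat\gamma,\alpha)^{-1}=h(\hat\gamma,\kappa\alpha\kappa^{-1})\approx h(\hat\gamma,\alpha).
\]
Hence $h(\gamma,\alpha)^{2|\bar D|}\approx1$.
\end{proof}

\subsection{The remaining groups}
It remains to prove Proposition~\ref{prop:qs}~(2) when $G$ is an untwisted exceptional group, a Suzuki or Ree group, or ${}^2E_6(q)$ with $s=1$. We need a Jordan decomposition which is equivariant for all $\ell\in\pi$ simultaneously. We obtain it from Digne's restriction of scalars \cite{Di}, which Ruhstorfer \cite{Ru} used for the same purpose at a single prime. The idea of undoing a Galois twist by a linear character of a Levi subgroup is taken from Farrell and Kessar \cite{FK}.

\begin{proof}[End of the proof of Proposition~\ref{prop:qs}]
By part (1) we may assume that $\gamma$ is a closed path of bounded length, based at a member of $b_0$. As $|Z(G)|\leq3$, we can regard it as a path for $G$ through blocks of bounded defect. By Lemmas~\ref{lem:formal} and \ref{lem:inner} we may replace $\alpha$ by a field automorphism of $\pi'$-order $m$ which is inner on these blocks of $G$. Its holonomy is the same for $G$ as for $L$. Let $\eta\in\Irr(\langle\alpha\rangle)$ be the character attached to $\gamma$ by Lemma~\ref{lem:lift}. We have to bound the order of $\eta$.

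We first move to a Levi subgroup $\bK$. If $s=1$, we take $\bK=\bG$ and skip to the last two paragraphs. Otherwise, after changing the generator of $\langle\alpha\rangle$, we may assume that $\alpha$ is induced by a Steinberg endomorphism $F_0$ with $F_0^m=F$. The geometric class of $s$ is $F_0$-stable, so it contains an $F_0$-fixed element $s_0$. Set
\[
\bK^*=C_{\bG^*}\bigl(Z^\circ(C_{\bG^*}(s_0))\bigr).
\]
This is an $F_0$-stable Levi subgroup containing $C_{\bG^*}(s_0)$. Let $\bK\leq\bG$ be an $F_0$-stable Levi subgroup dual to it, and put $K=\bK^F$. Replacing $s$ by a $\bG^{*F}$-conjugate, we may assume that it is $\bK^*$-conjugate to $s_0$. Then $C_{\bG^*}(s)\leq\bK^*$, and the $\bK^{*F}$-class of $s$ is $F_0$-stable. Let $c$ be the order of the Weyl group. Averaging over the stabiliser of $s_0$ in the Weyl group shows that $s_0^c\in Z^\circ(C_{\bG^*}(s_0))$. So $s^c=s_0^c$ is an $F_0$-fixed central element of $\bK^*$.

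Let $\sigma$ be the cyclic shift of $\bG^m$. The fixed point group of the Steinberg endomorphism $F_0\sigma$ of $\bG^m$ is isomorphic to $G$, and $\sigma$ acts on it as $\alpha^{-1}$. Choose any parabolic subgroup $\mathbf P$ of $\bG$ with Levi complement $\bK$. Since $\sigma$ stabilises $\mathbf P^m$ and $\bK^m$, the finite group $(G\times K)\rtimes\langle\sigma\rangle$ acts on the Deligne--Lusztig variety attached to $(\bG^m,\mathbf P^m,F_0\sigma)$.

Let $e^G$ and $e^K$ be the idempotents of the unions of the Lusztig series whose labels have $\pi'$-part $s$. For $\ell\in\pi$ we apply \cite[Th\'eor\`eme B$'$]{BR} to all $\ell'$-elements with $\pi'$-part $s$. The $e^K$-part of the integral $\ell$-adic cohomology of our variety is concentrated in one degree, and it induces a Morita equivalence between the sums of $\ell$-blocks given by $e^G$ and $e^K$. By \cite[Theorem 3.4]{Mar}, the action of $\sigma$ extends this to a $\langle\alpha\rangle$-graded Morita equivalence between the corresponding parts of $G\rtimes\langle\alpha\rangle$ and $K\rtimes\langle\alpha\rangle$.

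The character of this bimodule is given by Lefschetz numbers of automorphisms of finite order, so it does not depend on $\ell$. We thus obtain a single bijection of characters which preserves $\ell$-blocks for all $\ell\in\pi$. It is compatible with restriction to $G$ and $K$, and with multiplication by $\Irr(\langle\alpha\rangle)$.

In all cases, then, we have a closed path $\gamma'$ for $K$ with the following properties. It has bounded length, passes through blocks of bounded size, and is based in $\cE(K,s)$. It has a unique lift to $K\rtimes\langle\alpha\rangle$ from each starting point $\chi$, and this lift ends at $\chi\eta$. Moreover, $s^c$ corresponds to an $\alpha$-stable linear character $\nu$ of $K$, which we extend trivially on $\langle\alpha\rangle$. (If $s=1$, take $c=1$.)

Let $a\equiv1\pmod c$ be an integer prime to $m|K|$. The Galois automorphism which raises $m|K|$-th roots of unity to the power $a$ maps $\cE(K,s)$ to $\cE(K,s^a)$. Multiplication by $\nu^{-(a-1)/c}$ maps this series back to $\cE(K,s)$. Both operations permute the $\ell$-blocks for every $\ell$. Their composite sends $\gamma'$ to a closed path of the same length, through blocks of the same sizes, which is again based in $\cE(K,s)$. The character attached to the new path is $\eta^a$. As the rank of $\bK$ is at most $8$, the set $\cE(K,s)$ has bounded size, so there are only boundedly many such paths. Hence $\eta^a$ takes a bounded number of values. This bounds the order of $\eta$.
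\end{proof}

\section{The number of characters}\label{sec:size}

The reduction below follows the pattern familiar from work on Donovan's conjecture (see \cite{Ku95}). The additional step is the passage through a large $\pi'$-quotient, and this is where holonomy is used.

\begin{thm}\label{thm:size}
There is a function $f$ such that $|B|\leq f(M)$ for every set of primes $\pi$ and every $\pi$-block $B$ of a finite group with $\delta(B)\leq M$.
\end{thm}

\begin{proof}
We use induction on $M$, the case $M=1$ being clear. Among all pairs $(G,B)$ with given values of $|B|$ and $\delta(B)$, choose one for which $|G:Z|$ is minimal, where $Z=O_{\pi'}(Z(G))$. By Lemma~\ref{lem:clifford}~(2), every $\pi$-block of a normal subgroup $N$ covered by $B$ is $G$-stable. If this block consists of one character, then the same is true for $NZ$, and Lemma~\ref{lem:clifford}~(3) forces $N\leq Z$.

Suppose that $O_\ell(G)\neq1$ for some $\ell\in\pi$. This subgroup lies in all defect groups, so it has order at most $M$, and its centraliser $C$ has index at most $M!$. Apply Lemma~\ref{lem:clifford}~(1) to $C$, and then Lemma~\ref{lem:clifford}~(4) to $Z(O_\ell(G))\leq Z(C)$. This gives $|B|\leq M!\,M^2f(\lfloor M/2\rfloor)$.

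We may therefore assume that the Fitting subgroup of $G$ is $Z$. Let
\[
N=F^*(G)=ZL_1\cdots L_n,
\]
where the $L_i$ are the components of $G$, and let $b$ be the $\pi$-block of $N$ covered by $B$. The group $N$ is a quotient of $Z\times L_1\times\dots\times L_n$ by a central $\pi'$-subgroup. So $b$ is the product of one character of $Z$ and of $\pi$-blocks $b_i$ of the $L_i$.

No $b_i$ consists of a single character, since otherwise the product of the conjugates of $L_i$ would lie in $Z$. Hence $2^n\leq\prod_i\delta(b_i)=\delta(b)\leq M$. Thus $n$ is bounded, and Proposition~\ref{prop:qs}~(1) bounds $|b|$.

The subgroup $G_0=\bigcap_iN_G(L_i)$ has bounded index in $G$, and $G_0/N$ embeds in $\prod_i\Out(L_i)$. By the classification, $G_0/N$ has a subnormal series of bounded length with cyclic factors. In particular it is soluble, and its sections of bounded exponent have bounded order.

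Let $X/N=O_{\pi'}(G_0/N)$. Let $Y$ be the set of elements of $X$ which induce elements of $H(b)$ with trivial holonomy along all closed paths. By Lemma~\ref{lem:formal} we have $N\leq Y\lhd X$. We claim that $X/Y$ has bounded exponent.

Every coset of $N$ in $X$ contains a $\pi'$-element $x$. By Lemma~\ref{lem:inner} and Proposition~\ref{prop:qs}, a bounded power of $x$ induces on each $L_i$ an element of $H(b_i)$ with trivial holonomy. To compute its holonomy on $N$, we can use the products of the units chosen for the $L_i$. The result is the product of the holonomies along the projections of the path to the graphs $\cG(b_i)$. So this power of $x$ lies in $Y$, which proves the claim.

It follows that $|X:Y|$ is bounded. By Lemma~\ref{lem:lift}, each $\pi$-block of $Y$ covering $b$ has exactly $|b|$ characters. By Lemma~\ref{lem:clifford}~(1), the $\pi$-block $b_X$ of $X$ covered by $B$ has bounded size.

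It remains to bound $|G_0:X|$. Let $\ell\in\pi$ and $P/X=O_\ell(G_0/X)$, and let $\beta\subseteq b_X$ be an $\ell$-block. Since $b_X$ is $G$-stable and of bounded size, the stabiliser $P_\beta$ has bounded index in $P$. There is a unique $\ell$-block of $P$ covering $\beta$, and its defect groups have order at least $|P_\beta:X|$. This block lies in the $\pi$-block of $P$ covered by $B$, so $|P_\beta:X|\leq M$. Thus $|P:X|$ is bounded.

As $O_{\pi'}(G_0/X)=1$, the Fitting subgroup of $G_0/X$ has bounded order. It contains its centraliser because $G_0/X$ is soluble, so $|G_0:X|$ is bounded. Finally, $|B|\leq|G:X|\,|b_X|$.
\end{proof}

\section{Morita equivalences}\label{sec:morita}

Let $R$ be a localisation of $\Zb$ and $K\subset\Qb$ a number field. A \emph{split form over $K$} of a block of $RG$ is an $(R\cap K)$-order $A$ in a product of matrix algebras over $K$ such that $R\otimes_{R\cap K}A$ is Morita equivalent to the block. Every block has a split form over some cyclotomic field.

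\begin{thm}\label{thm:main}
Let $R$ be the localisation of $\Zb$ at a finite set of maximal ideals, and let $M\geq1$. The blocks of $RG$ with $\delta\leq M$, for all finite groups $G$, lie in finitely many $R$-linear Morita equivalence classes. In particular, they all have split forms over one number field, which depends only on $R$ and $M$.
\end{thm}

\begin{proof}
Write $R=\bigcap_{v\in S}\OO_v$, where the $\OO_v$ are distinct valuation rings of $\Qb$.

We first show that Theorem~\ref{thm:oneprime} holds over each $\OO_v$. The completion $\hat\OO_v$ contains $W(\Fb_\ell)$, so the theorem holds over $\hat\OO_v$. A Morita equivalence between blocks over $\hat\OO_v$ induces a bijection $\chi\mapsto\chi'$ of characters. Its bimodule is a lattice in the completion of
\[
V=\bigoplus_\chi V_\chi\otimes_{\Qb}V_{\chi'}^*,
\]
where $V_\chi$ affords $\chi$. The lattice is open and $V$ is dense, so the lattice has a basis in $V$. Its intersection with $V$ is thus a bimodule which is free over $\OO_v$. This bimodule induces a Morita equivalence, because $\hat\OO_v$ is faithfully flat over $\OO_v$.

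Now let $B$ be a $\pi$-block of $G$ with $\delta(B)\leq M$, and number its characters in some way. By Theorem~\ref{thm:size}, $|B|$ is bounded. For each $v$, the algebra $\OO_vGe_B$ is therefore a product of boundedly many blocks from a finite list of Morita equivalence classes. Up to Morita equivalences which respect the numbering of characters, there are still only finitely many possibilities for it. Since $S$ is finite, it suffices to prove the following. If a bijection $B\to B'$ between $\pi$-blocks of $G$ and $G'$ is induced by a Morita equivalence over every $\OO_v$, then $RGe_B$ and $RG'e_{B'}$ are Morita equivalent.

The given equivalences are afforded by $\OO_v$-lattices $U_v$ in one and the same bimodule $V$. By weak approximation, $V$ has a basis which is an $\OO_v$-basis of $U_v$ for every $v\in S$. Hence $U=\bigcap_vU_v$ is a bimodule which is free over $R$ and has localisations $U_v$. It induces a Morita equivalence, since it does so at every maximal ideal of $R$.
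\end{proof}

It is well known that decomposition numbers can depend on the choice of a maximal ideal above $\ell$ (see, for instance, \cite{Mu}). Our last result shows that this dependence is not governed by any one number field, even when the defect is fixed.

\begin{thm}\label{thm:fail}
Let $\ell$ be an odd prime. For a prime $q\equiv1+\ell\pmod{\ell^2}$, let $G_q$ be the extension of $\SL_\ell(q)$ by the inverse transpose automorphism. Then $|G_q|_\ell=\ell^\ell$. If the principal block of $\Zb_{(\ell)}G_q$ has a split form over $K$, then $\sqrt q\in K$. Consequently these blocks lie in infinitely many Morita equivalence classes.
\end{thm}

\begin{proof}
We have $(q^i-1)_\ell=\ell\cdot i_\ell$, which gives $|G_q|_\ell=\ell^\ell$.

The group $G_q$ acts on the incidence graph of points and hyperplanes in $\mathbb P^{\ell-1}(\mathbb F_q)$. This graph is regular of degree $k=(q^{\ell-1}-1)/(q-1)$, and its number of vertices is divisible by $\ell$. Fix a square root $\xi$ of $q^{\ell-2}$. The permutation character on the vertices has four irreducible constituents: the trivial character, the sign character of $G_q/\SL_\ell(q)$, and two characters $\rho^+$ and $\rho^-$. The adjacency operator acts on them as $k$, $-k$, $\xi$ and $-\xi$, respectively.

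Let $\mathfrak m$ be a maximal ideal of $\Zb_{(\ell)}$. Since $k\equiv-1$ and $\xi^2\equiv1$ modulo $\ell$, exactly one of $\pm\xi$ is congruent to $k$ modulo $\mathfrak m$. As $\ell$ is odd, the adjacency operator splits the permutation lattice, localised at $\mathfrak m$, into two summands. One of them has character $1+\rho^\pm$, where $\pm\xi\equiv k$.

The reduction of this summand contains the sum of all vertices. The augmentation map is non-zero on the summand but vanishes on that sum. So the reduction has at least two trivial composition factors. On the other hand, the heart of the permutation module of $\SL_\ell(q)$ on points is simple and non-trivial in characteristic $\ell$ \cite{Mo}. Hence the whole permutation module of $G_q$ has exactly two trivial composition factors. It follows that
\[
\text{$\rho^+$ has a trivial composition factor modulo $\mathfrak m$}\iff\xi\equiv k\pmod{\mathfrak m}.
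\]

Let $\mathcal U$ be the set of maximal ideals with this property. Any element of $\Gal(\Qb/\mathbb Q)$ which negates $\sqrt q$ also negates $\xi$, and so maps $\mathcal U$ onto its complement. In particular $\mathcal U$ is non-empty, and $\rho^+$ lies in the principal block.

Given two simple modules of the generic fibre of an order, the set of maximal ideals at which their reductions share a composition factor is preserved by Morita equivalences. If the block has a split form over $K$, then every such set is stable under $\Gal(\Qb/K)$. Applying this to $\mathcal U$ gives $\sqrt q\in K$.

By Dirichlet's theorem there are infinitely many admissible $q$, while a number field contains $\sqrt q$ for only finitely many primes $q$. So each Morita equivalence class contains only finitely many of these blocks.
\end{proof}

\end{document}
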